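\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Dme}{\mathcal{D}^{ext}_2}

\title[A Short Proof of Stochastic Persistence]{A Short Proof of Stochastic Persistence in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
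F\"oldes and Stacy showed that, under Lyapunov-type conditions, a Feller process on a Polish space is stochastically persistent when its average Lyapunov exponent on the extinction set is negative. We give a short, self-contained proof of the full theorem. Truncating the drift of the average Lyapunov function from above removes the need for the ergodic theorem, for ergodic decomposition, and for convergence of unbounded integrals. Observing the process at the times $n^2$ reduces each law of large numbers in the proof to a variance bound.
\end{abstract}

\maketitle

\section{Introduction}

Many random dynamical systems have a part of the state space that can be approached but is never entered or left. In a population model this is the set $\M_0$ of states in which a species is absent, and one wants to know whether it repels the other trajectories. Stochastic persistence expresses this through the occupation measures $\mu_t=\frac1t\int_0^t\delta_{X_s}ds$ of the process $X_t$: for large $t$, nearly all of their mass should lie in a fixed compact set disjoint from $\M_0$.

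The usual tool is an average Lyapunov function, a notion due to Hofbauer \cite{Hof}. This is a function $V\ge0$, defined off $\M_0$, whose drift $\Ll V$ extends to a continuous function $H$ on the whole space. The criterion for persistence is that $\nu H\le\Lambda<0$ for every invariant measure $\nu$ on $\M_0$. Schreiber, Bena\"im and Atchad\'e \cite{SBA} proved a criterion of this type on compact spaces, and Bena\"im \cite{Ben} treated general Markov processes on locally compact spaces. F\"oldes and Stacy \cite[Theorem 3.1]{FS}, drawing also on the work of Nguyen, Nguyen and Yin \cite{NNY} on delay equations, removed local compactness. This allowed them to treat stochastic PDEs and equations with delay in one framework. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{FS}, which is the only one we know in this generality, has three main parts:
\begin{enumerate}[label=(\roman*)]
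\item The measures $\mu_t$ are tight. This rests on a comparison lemma for path functionals, which is proved with two interlaced families of discrete martingales and is applied twice.
\item The unbounded function $H$ is integrable against every invariant measure, $\mu_tH$ converges along weakly convergent subsequences, and $\nu\mapsto\nu H$ is continuous on the compact set of invariant measures.
\item Invariant measures off $\M_0$ satisfy $\nu H=0$.
\end{enumerate}
Parts (ii) and (iii) use Birkhoff's theorem and ergodic decomposition. The strong law for martingales, the invariance of limit points, and part of the final argument are imported from \cite{FS24,Ben}.

We need neither (ii) nor (iii). Instead we prove that, for every invariant measure $\nu$ and every $N>0$,
\begin{equation}\label{eq:intro}
\nu(H\wedge N)\le\Lambda\,\nu(\M_0).
\end{equation}
Because $H\wedge N$ is bounded above, \eqref{eq:intro} follows from bounded convergence. For the same reason, a lower bound on $\mu_t(H\wedge N)$ passes to weak limits. Since $V\ge0$ provides such a bound, arbitrarily close to $0$ when $N$ is large, the limits give no mass to $\M_0$.

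For (i), we note that the theorem only concerns the sequence $\mu_{n^2}$, and that an error term of variance $O(t)$ is almost surely $o(t)$ along the squares. This one fact gives the strong law for the martingales, the invariance of limit points, and, with a single path functional, tightness.

Several ingredients are borrowed. The plan of passing to a limit of $\mu_t$ and splitting it into its parts on and off $\M_0$ comes from \cite{SBA,Ben}. Comparing a time average with the average of its conditional expectations goes back to Breiman \cite{Bre}. Its use for tightness, together with a maximal inequality for the Lyapunov function, is from \cite[Section 4.2]{FS}. Passing to squares is Rajchman's device (see \cite[Theorem 5.1.2]{Chu}). A drift truncated from above also appears in the work of Nguyen and Nguyen \cite{NN} on extinction, where it is integrated against measures on $\M_0$. Our contribution is the use of \eqref{eq:intro} in place of the ergodic theory, and the shorter route to tightness.

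Section \ref{sec:def} recalls the setting of \cite{FS}. Section \ref{sec:results} states the theorem and two key lemmas, and Section \ref{sec:proofs} contains the proofs. We do not revisit the applications in \cite{FS}, which require separate work to verify the assumptions.

\section{Definitions and Assumptions}\label{sec:def}

Let $(\M,d)$ be a Polish metric space, let $\M_0\subsetneq\M$ be closed, and put $\M_+\coloneqq\M\setminus\M_0$. On a complete, right-continuous filtered probability space $(\Omega,\F,(\F_t),\Prb)$ we are given, for each $x\in\M$, an adapted c\`adl\`ag process $X^x$ in $\M$ with $X_0^x=x$. For bounded measurable $h$, the function $\Pp_th(x)\coloneqq\E[h(X_t^x)]$ is assumed to be measurable in $(t,x)$ and to satisfy $\E[h(X^x_{s+t})\mid\F_s]=\Pp_th(X^x_s)$.

By the monotone class theorem, the Markov property extends to bounded measurable functions $\Phi$ of a c\`adl\`ag path. That is, $\bar\Phi(x)\coloneqq\E[\Phi(X^x)]$ is measurable and
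\begin{equation}\label{eq:markov}
\E[\Phi(X^x_{s+\cdot})\mid\F_s]=\bar\Phi(X_s^x).
\end{equation}

We write $P(\M)$ for the Borel probability measures with the (metrizable) weak topology, and $\nu h\coloneqq\int h\,d\nu$. The set $P_{inv}(A)$ consists of those $\nu\in P(\M)$ with $\nu(A)=1$ and $\nu\Pp_t=\nu$ for all $t\ge0$. The empirical occupation measures are
\[
\mu_t^x\coloneqq\frac1t\int_0^t\delta_{X^x_s}\,ds .
\]
The assumptions below are numbered as in \cite{FS}.

\subsection{Invariance and the Feller Property}

\begin{ass}\label{as:inv}
For $A\in\{\M_0,\M_+\}$ and $x\in A$, almost surely $X_t^x\in A$ for all $t\ge0$.
\end{ass}

\begin{ass}\label{as:feller}
Each $\Pp_t$ maps $C_b(\M)$, the space of bounded continuous functions, into itself.
\end{ass}

\subsection{Martingales and Lyapunov Functions}

\begin{deff}
Let $A\in\{\M,\M_+\}$. A measurable $\phi:A\to\R$ belongs to $\Dme(A)$ if there are measurable $\Ll\phi:A\to[-\infty,\infty)$ and $\Gamma\phi:A\to[0,\infty)$ such that, for every $x\in A$, the function $s\mapsto\Ll\phi(X_s^x)$ is almost surely locally integrable,
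\[
M_t^\phi(x)\coloneqq\phi(X_t^x)-\phi(x)-\int_0^t\Ll\phi(X_s^x)\,ds
\]
is a c\`adl\`ag square integrable martingale, and $M_t^\phi(x)^2-\int_0^t\Gamma\phi(X_s^x)\,ds$ is a martingale.
\end{deff}

\begin{deff}\label{def:XY}
A measurable $f:\M\to[0,\infty]$ belongs to $\X$ if there is $K>0$ such that $\limsup_{t\to\infty}\mu_t^xf\le K$ almost surely for every $x\in\M$. It belongs to $\Y$ if there is $K>0$ such that $\limsup_{t\to\infty}\E[\mu_t^xf]\le K$ for every $x\in\M$.
\end{deff}

The first Lyapunov function controls the process at infinity. The second one is the average Lyapunov function.

\begin{ass}\label{as:W}
There are $W\in\Dme(\M)$ with $W\ge1$, a measurable $W':\M\to[1,\infty]$, and $K>0$ such that $\Ll W\le K-W'$ and $W$ is bounded on $\{W'\le a\}$ for every $a<\infty$.
\end{ass}

\begin{ass}\label{as:V}
There is a continuous $V\in\Dme(\M_+)$, $V\ge0$, with the following properties.
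\begin{enumerate}[label=(\roman*)]
\item $\Ll V$ is the restriction of a continuous $H:\M\to\R$, and there is $\Lambda<0$ with $\nu H\le\Lambda$ for all $\nu\in P_{inv}(\M_0)$.
\item There are $r\ge0$, a finite positive measure $\rho$ on $[-r,0]$, and $f_1\in\X$ such that for each $\epsilon>0$ there is $N>0$ for which, for every $x\in\M_+$, almost surely
\[
|H(X_t^x)|\le N+\epsilon\int_{[-r,0]}f_1(X^x_{t+u})\,\rho(du)\qquad\text{for all }t>r.
\]
\end{enumerate}
\end{ass}

The last two assumptions bound the variances of the martingales and provide a substitute for local compactness.

\begin{ass}\label{as:var}
There is $g\in\Y$ with $\Gamma W\le g$ on $\M$ and $\Gamma V\le g$ on $\M_+$.
\end{ass}

\begin{ass}\label{as:compact}
There is $f_2\in\X$ with the following property. For each $\epsilon>0$ there is $T>0$ such that, for each sufficiently large $L$, some compact $\K\subset\M$ satisfies
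\[
\Prb\big(\mu_T^y(\K^c)>\epsilon\big)\le\Prb\Big(\int_0^Tf_2(X_t^y)\,dt+\sup_{t\le T}W(X_t^y)>L\Big)+\epsilon\qquad\text{for all }y\in\M.
\]
\end{ass}

After enlarging $K$, we may suppose that the constant of Assumption \ref{as:W} also serves for $f_1$ and $f_2$ in Definition \ref{def:XY}.

\begin{rem}
Assumption \ref{as:V}(ii) is the ``vanishing'' condition of \cite{FS} written out. Assumption 5 of \cite{FS} also asks for a third Lyapunov function $U$, which we do not need. Thus the hypotheses of \cite[Theorem 3.1]{FS} imply ours.
\end{rem}

\section{Main Results}\label{sec:results}

\begin{thm}[F\"oldes and Stacy]\label{main}
Suppose that Assumptions \ref{as:inv}--\ref{as:compact} hold. Then:
\begin{enumerate}[label=(\roman*)]
\item For each $x\in\M_+$, almost surely every limit point of $\mu_t^x$ as $t\to\infty$ belongs to $P_{inv}(\M_+)$.
\item For each $\epsilon>0$ there is a compact $\K_\epsilon\subset\M_+$ such that
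\[
\Prb\Big(\liminf_{t\to\infty}\mu_t^x(\K_\epsilon)\ge1-\epsilon\Big)=1\qquad\text{for all }x\in\M_+.
\]
\item $P_{inv}(\M_+)\neq\emptyset$.
\end{enumerate}
\end{thm}

We deduce the theorem from two lemmas, which hold under the same assumptions and are proved in Section \ref{sec:proofs}. The first does not involve $\M_0$.

\begin{lem}\label{lem:tight}
\begin{enumerate}[label=(\alph*)]
\item For each $\epsilon>0$ there is a compact $\K\subset\M$ such that $\limsup_n\mu^x_{n^2}(\K^c)\le\epsilon$ almost surely for every $x\in\M$.
\item For each $x\in\M$, almost surely every limit point of $(\mu^x_{n^2})_{n\ge1}$ is invariant.
\end{enumerate}
\end{lem}

The second concerns the truncations $H_N\coloneqq H\wedge N$. They are bounded above, so $\nu H_N\in[-\infty,N]$ is defined for every $\nu\in P(\M)$.

\begin{lem}\label{lem:H}
\begin{enumerate}[label=(\alph*)]
\item For each $\epsilon>0$ there is $N>0$ such that $\liminf_n\mu^x_{n^2}H_N\ge-\epsilon$ almost surely for every $x\in\M_+$.
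\item $\nu H_N\le\Lambda\,\nu(\M_0)$ for all $\nu\in P_{inv}(\M)$ and all $N>0$.
\end{enumerate}
\end{lem}

\begin{rem}
The proof gives slightly more than is stated. It does not use the continuity of $V$, it needs only upper semicontinuity of $H$, and it uses Assumption \ref{as:V}(ii) only with $H$ in place of $|H|$. Assumption \ref{as:var} enters only through Lemma \ref{lem:lln}(a).
\end{rem}

\section{Proofs}\label{sec:proofs}

We use the following textbook facts (see \cite{Bil} for weak convergence and \cite[Chapter II]{RY} for martingales).
\begin{itemize}
\item \emph{Prokhorov's theorem.} A subset of $P(\M)$ is relatively compact if and only if it is tight. In particular, finite subsets are tight.
\item \emph{Portmanteau theorem.} If $\nu_n\to\nu$ and $\phi$ is upper semicontinuous and bounded above, then $\limsup_n\nu_n\phi\le\nu\phi$. We apply this to $H_N$ and to indicators of closed sets.
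\item \emph{Doob's inequality.} A nonnegative c\`adl\`ag martingale $Z$ on $[0,T]$ satisfies $\Prb(\sup_{t\le T}Z_t>R)\le\E[Z_0]/R$ for $R>0$.
\end{itemize}
We omit the initial condition $x$ from the notation when it is fixed.

\subsection{Averages Along the Squares}

\begin{lem}\label{lem:lln}
The following limits hold almost surely as $t\to\infty$ along $t=n^2$.
\begin{enumerate}[label=(\alph*)]
\item $M_t^W(x)/t\to0$ for $x\in\M$, and $M_t^V(x)/t\to0$ for $x\in\M_+$.
\item If $\Phi$ is a bounded measurable function of the path restricted to $[0,T]$, then for $x\in\M$
\[
\frac1t\int_0^t\Phi(X^x_{s+\cdot})\,ds-\mu_t^x\bar\Phi\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\E[S_t^2]=O(t)$ as $t\to\infty$, then $\E\sum_{n\ge n_0}(S_{n^2}/n^2)^2<\infty$ for some $n_0$, so $S_{n^2}/n^2\to0$ almost surely. It therefore suffices to bound second moments.

For (a), Assumption \ref{as:var} bounds both second moments by $t\,\E[\mu_tg]=O(t)$.

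For (b), put $Y_s\coloneqq\Phi(X_{s+\cdot})-\bar\Phi(X_s)$. This variable is $\F_{s+T}$-measurable, and $\E[Y_s\mid\F_s]=0$ by \eqref{eq:markov}. Hence $\E[Y_sY_{s'}]=0$ when $|s-s'|\ge T$, and so $\E[(\int_0^tY_s\,ds)^2]\le8\|\Phi\|_\infty^2Tt$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tight}}

\begin{proof}[Proof of (a)]
By Assumption \ref{as:W},
\[
W(X_t)+\int_0^tW'(X_s)\,ds\le W(x)+Kt+M_t^W .
\]
This has two consequences. First, Lemma \ref{lem:lln}(a) gives
\begin{equation}\label{eq:Wavg}
\limsup_n\mu_{n^2}W'\le K\quad\text{a.s.}
\end{equation}
Second, on $[0,T]$ the martingale $W(x)+KT+M_t^W$ dominates $W(X_t)\ge0$. By Doob's inequality, for all $x\in\M$ and $T,R>0$,
\begin{equation}\label{eq:Wmax}
\Prb\Big(\sup_{t\le T}W(X_t^x)>R\Big)\le\frac{W(x)+KT}{R}.
\end{equation}

Fix $\epsilon>0$. Take $T$ from Assumption \ref{as:compact}, and let $m\ge0$ bound $W$ on $\{W'\le1/\epsilon\}$. Choose $R\ge(m+KT)/\epsilon$ so large that Assumption \ref{as:compact} applies with $L=2R$, and let $\K$ be the resulting compact set. For every $y\in\M$,
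\[
\Prb\Big(\sup_{t\le T}W(X_t^y)>R\Big)\le\epsilon W'(y).
\]
Indeed, if $W'(y)\le1/\epsilon$ this follows from \eqref{eq:Wmax} and $W'\ge1$, and otherwise the right side exceeds $1$.

Now consider the bounded path functional
\[
\Phi(w)\coloneqq\frac1T\int_0^T\Id_{\K^c}(w_u)\,du-\Id\Big\{\int_0^Tf_2(w_u)\,du>R\Big\}.
\]
By Assumption \ref{as:compact} and a union bound,
\begin{equation}\label{eq:upper}
\begin{aligned}
\bar\Phi(y)&\le\epsilon+\Prb\big(\mu_T^y(\K^c)>\epsilon\big)-\Prb\Big(\int_0^Tf_2(X_u^y)\,du>R\Big)\\
&\le2\epsilon+\Prb\Big(\sup_{t\le T}W(X_t^y)>R\Big)\le3\epsilon W'(y).
\end{aligned}
\end{equation}
On the other hand, the second term of $\Phi$ is at least $-\frac1R\int_0^Tf_2(w_u)\,du$. Since $[T,t]\subset[u,t+u]\subset[0,t+T]$ for $0\le u\le T\le t$, Tonelli's theorem gives
\begin{equation}\label{eq:lower}
\frac1t\int_0^t\Phi(X_{s+\cdot})\,ds\ge\mu_t(\K^c)-\frac Tt-\frac TR\cdot\frac{t+T}{t}\,\mu_{t+T}f_2 .
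\end{equation}
By Lemma \ref{lem:lln}(b), \eqref{eq:upper} and \eqref{eq:Wavg}, the left side of \eqref{eq:lower} has upper limit at most $3\epsilon K$ along the squares. Since $f_2\in\X$, we conclude that almost surely
\[
\limsup_n\mu_{n^2}(\K^c)\le3\epsilon K+\frac{TK}{R}\le(3K+1)\epsilon .
\]
As $\epsilon$ was arbitrary and $\K$ does not depend on $x$, this proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Let $\mathcal H\subset C_b(\M)$ be a countable family that determines probability measures. For example, take the functions $1\wedge k\,d(\cdot,O^c)$, where $k\ge1$ is an integer and $O$ runs over a countable base closed under finite intersections.

For $h\in\mathcal H$ and rational $u>0$, apply Lemma \ref{lem:lln}(b) to $\Phi(w)=h(w_u)$. Here $\bar\Phi=\Pp_uh$, and $\frac1t\int_0^th(X_{s+u})\,ds$ differs from $\mu_th$ by at most $2u\|h\|_\infty/t$. So, almost surely, $\mu_{n^2}(\Pp_uh-h)\to0$ for all such $h$ and $u$. By Assumption \ref{as:feller}, every limit point $\nu$ then satisfies $\nu\Pp_uh=\nu h$. Right continuity of the paths extends this to all $u\ge0$, and hence $\nu\Pp_u=\nu$.
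\end{proof}

\subsection{Proof of Lemma \ref{lem:H}}

For $x\in\M_+$ the process stays in $\M_+$, where $H=\Ll V$, so
\begin{equation}\label{eq:V}
t\,\mu_tH=V(X_t)-V(x)-M_t^V .
\end{equation}
In (a) we discard the term $V(X_t)\ge0$, and in (b) we discard $-V(x)\le0$.

\begin{proof}[Proof of (a)]
Given $\epsilon>0$, take $N$ from Assumption \ref{as:V}(ii). For $s>r$ we have
\[
(H-H_N)(X_s)\le\epsilon\int_{[-r,0]}f_1(X_{s+u})\,\rho(du).
\]
Integrating over $s\in(r,t]$ and using \eqref{eq:V}, we get
\[
\mu_tH_N\ge-\frac1t\Big(V(x)+M_t^V+\int_0^r(H-H_N)(X_s)\,ds\Big)-\epsilon\,\rho([-r,0])\,\mu_tf_1 .
\]
The integral over $[0,r]$ is finite. By Lemma \ref{lem:lln}(a) and $f_1\in\X$, almost surely $\liminf_n\mu_{n^2}H_N\ge-\epsilon\rho([-r,0])K$. As $\epsilon$ was arbitrary and $N$ does not depend on $x$, this proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Assumption \ref{as:inv} gives $\Pp_t(h\Id_A)=\Id_A\Pp_th$ for $A\in\{\M_0,\M_+\}$ and bounded measurable $h$. So the restrictions of an invariant measure to $\M_0$ and to $\M_+$ are invariant. The claim is linear in $\nu$, and it is therefore enough to treat $\nu\in P_{inv}(\M_0)$ and $\nu\in P_{inv}(\M_+)$.

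In the first case, either $\nu H_N=-\infty$, or $\nu H$ is defined and $\nu H_N\le\nu H\le\Lambda$ by Assumption \ref{as:V}(i).

In the second case, \eqref{eq:V} and $H_N\le N$ give, for $x\in\M_+$,
\[
\mu_t^xH_N\le N\wedge\frac{V(X_t^x)+|M_t^V(x)|}{t}\le\Big(N\wedge\frac{V(X^x_t)}{t}\Big)+\Big(N\wedge\frac{|M_t^V(x)|}{t}\Big).
\]
Take expectations and integrate in $x$ against $\nu$; all terms are measurable functions of the path and are bounded above. Since $\nu\Pp_s=\nu$ for every $s$, we obtain
\[
\nu H_N\le\nu\Big(N\wedge\frac Vt\Big)+\int\E\Big[N\wedge\frac{|M_t^V(x)|}{t}\Big]\,\nu(dx).
\]
Let $t=n^2\to\infty$. Both terms on the right tend to $0$ by bounded convergence, the first because $V$ is finite on $\M_+$ and the second by Lemma \ref{lem:lln}(a). Hence $\nu H_N\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For each integer $k\ge1$, let the compact set $C_k$ and the level $N_k$ be given by Lemma \ref{lem:tight}(a) and Lemma \ref{lem:H}(a) with $\epsilon=1/k$. Define
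\[
\Q\coloneqq\big\{\nu\in P_{inv}(\M):\ \nu(C_k)\ge1-1/k\ \text{ and }\ \nu H_{N_k}\ge-1/k\ \text{ for all }k\big\}.
\]
This set is deterministic and does not depend on the initial condition. It is closed by Assumption \ref{as:feller} and the Portmanteau theorem, and it is tight, so it is compact. For $\nu\in\Q$, Lemma \ref{lem:H}(b) gives $|\Lambda|\,\nu(\M_0)\le1/k$ for all $k$. Thus $\Q\subset P_{inv}(\M_+)$.

Fix $x\in\M_+$, and work on the almost sure event on which Lemmas \ref{lem:tight} and \ref{lem:H}(a) hold for all $k$. For each $k$, all but finitely many of the measures $\mu_{n^2}$ give mass at most $2/k$ to $C_k^c$, so the sequence $(\mu_{n^2})$ is tight. It therefore has limit points, and by the two lemmas and the Portmanteau theorem they all lie in $\Q$. This proves (iii). If $n^2\le t<(n+1)^2$, then
\begin{equation}\label{eq:squares}
|\mu_t(A)-\mu_{n^2}(A)|\le\frac{t-n^2}{t}\le\frac3n\qquad\text{for every Borel set }A.
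\end{equation}
So $\mu_t$ has the same limit points as $\mu_{n^2}$, which proves (i).

For (ii), fix $\epsilon>0$ and let $F_j\coloneqq\{d(\cdot,\M_0)\le1/j\}$. The sets $\{\nu\in\Q:\nu(F_j)\ge\epsilon/2\}$ are compact and decrease with $j$. Their intersection is empty, because $\nu(F_j)\downarrow\nu(\M_0)=0$ for $\nu\in\Q$. Hence one of them is empty. Fix such a $j$ and an integer $k\ge2/\epsilon$, and put
\[
\K_\epsilon\coloneqq C_k\cap\{d(\cdot,\M_0)\ge1/j\}.
\]
This is a compact subset of $\M_+$ that does not depend on $x$. Every subsequence of $(\mu_{n^2})$ has a further subsequence converging to an element of $\Q$, so the Portmanteau theorem gives $\limsup_n\mu_{n^2}(F_j)\le\epsilon/2$. Since $\K_\epsilon^c\subset C_k^c\cup F_j$, it follows from \eqref{eq:squares} that
\[
\limsup_{t\to\infty}\mu_t(\K_\epsilon^c)\le\frac1k+\frac\epsilon2\le\epsilon .\qedhere
\]
\end{proof}

\end{document}
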